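# Sharp exponential asymptotics for Toeplitz operators with discrete wells on symplectic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Toeplitz operators and Bochner Laplacians with non-degenerate wells on a compact symplectic manifold. Every low-lying eigenvalue, whatever its multiplicity, has a complete asymptotic expansion. For data of Gevrey class $s\ge1$, the expansion determines the eigenvalue up to $O(\exp(-cp^{1/(2s-1)}))$. Eigensections are $O(\exp(-cp^{s/(2s-1)}))$ in the forbidden region, and the wells of a Toeplitz operator decouple to the same accuracy. For smooth data this last rate becomes $\exp(-a\sqrt{p\log p})$ for every $a$. Examples of Toeplitz operators show that all these rates are optimal.

## 1. Introduction

### 1.1. Setting

Let $(X,\omega)$ be a compact connected symplectic manifold of dimension $2n$, with a Riemannian metric $g$. Let $L$ be a Hermitian line bundle with a Hermitian connection of curvature $-2\pi i\omega$, and let $\Delta^{L^p}=\nabla^*\nabla$ be the Bochner Laplacian of $L^p$. Write $\omega=g(J_0\cdot,\cdot)$ and put
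$$\tau=\pi\operatorname{Tr}(-J_0^2)^{1/2},\qquad H=H_p=p^{-1}\Delta^{L^p}-\tau .$$
By [MM, Cor. 1.2], there is $\sigma_0>0$ with
$$\operatorname{spec}H\subset[-C/p,C/p]\cup[2\sigma_0-C/p,\infty).\tag{1}$$
Let $P$ be the spectral projection for the first interval, and $\mathcal H_p$ its range. Then $\dim\mathcal H_p=O(p^n)$. Throughout, $p$ is sufficiently large.

Fix a real-analytic structure on $X$ and $s\in[1,\infty]$. For $s<\infty$, $G^s$ is the Gevrey class, defined by local bounds $|\partial^\beta f|\le C^{|\beta|+1}|\beta|!^s$. Thus $G^1$ is the analytic class. Put $G^\infty=C^\infty$.

Assume that $\omega$, $g$ and a real function $h$ with $\min h=0$ belong to $G^s$. Let $f_p=h+p^{-1}r_p$, with $r_p$ real and bounded in $G^s$. We study
$$T_p=Pf_pP\ \text{ on }\mathcal H_p,\qquad B_p=H+h\ \text{ on }L^2(X,L^p).$$
For $h=\tau-\tau_0$, where $\tau_0=\min\tau$, we have $pB_p=\Delta^{L^p}-p\tau_0$. The general definition of a Toeplitz operator allows an additional $O(p^{-\infty})$ term. Such a term must be excluded from statements with exponentially small errors.

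Suppose that every zero $x_0$ of $h$ is non-degenerate. Let $\mathcal L_{x_0}$ be the operator on $T_{x_0}X$ obtained by freezing $g,\omega,\tau$ in $H_1$. Its spectrum lies in $\{0\}\cup[2\sigma_0,\infty)$. Let $\Pi_0$ be the projection onto its kernel, and $q=\frac12\operatorname{Hess}h(x_0)$. The model operator is
$$\mathcal T_{x_0}=\Pi_0(q+\beta)\Pi_0\quad\text{on }\ker\mathcal L_{x_0}.$$
We consider two cases.

* **(T)** $A_p=T_p$, with $f_p=h+\sum_{l=1}^{l_0}p^{-l}g_l$ and real $g_l\in G^s$. Here $\beta=g_1(x_0)$.
* **(B)** $A_p=B_p$, with $h=\tau-\tau_0$. Here $\beta=J_{1,2}(x_0)$, where the smooth function $J_{1,2}$ satisfies [K1, §4.1]
$$HP=p^{-1}PJ_{1,2}P+O(p^{-2}).\tag{2}$$

Let $\lambda_p^0\le\lambda_p^1\le\cdots$ be the eigenvalues of $A_p$, and $\mu_0\le\mu_1\le\cdots$ those of $\bigoplus_{x_0}\mathcal T_{x_0}$. By [K1, Thm. 1.5] and [K2, Thm. 1.1],
$$p\lambda_p^m\to\mu_m\quad\text{for every }m.\tag{3}$$
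Apart from the dimension bound, (1)–(3) are the only semiclassical results we use.

### 1.2. Previous results

**Eigenvalues.** In case (T), Kordyukov [K1] proved $\lambda^m_p=p^{-1}\mu_m+p^{-3/2}\phi_m+O(p^{-2})$, with complete expansions for simple model eigenvalues. This extended Deleporte's Kähler result [D1]. In case (B), complete expansions are known for simple $\mu_m$ [K2], and under additional assumptions on the eigenvalues of the magnetic field [M]. Exponentially small remainders are known on analytic Kähler manifolds, for the lowest eigenvalue [D4] and in complex dimension one [R].

**Decay.** For smooth data, the best bound in the forbidden region is $O(e^{-c\sqrt p})$; see [K1, Thm. 1.3], [D2] and [K3]. The bound $O(e^{-cp})$ is known for analytic Toeplitz operators on Kähler manifolds [D3], and for magnetic Laplacians on $\mathbb R^2$ under analyticity assumptions [GRV]. Tunnelling in these two settings is studied in [D4] and [FGMR].

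**Bergman kernels.** On Kähler manifolds, the rates $\sqrt{p\log p}$ and $p^{s/(2s-1)}$ were obtained for the kernel of $P$ by Christ [C] and Hezari–Xu [HX]. On symplectic manifolds the known rate is $\sqrt p$ [KMM].

### 1.3. New results

**Theorem 1 (eigenvalues).** *In cases (T) and (B), for every $m$ there are real numbers $a_0=\mu_m,a_1,a_2,\dots$ such that*
$$p\lambda_p^m\sim\sum_{k\ge0}a_kp^{-k/2}.$$
*If $s<\infty$, then $|a_k|\le C^{k+1}k!^{\,s-1/2}$. Moreover, for small $c>0$ and $N_p=\lfloor cp^{1/(2s-1)}\rfloor$,*
$$p\lambda_p^m=\sum_{k<N_p}a_kp^{-k/2}+O\big(e^{-cp^{1/(2s-1)}}\big).\tag{4}$$

No simplicity, non-resonance or Kähler assumption is made. For analytic data the error is $O(e^{-cp})$ in every dimension. By truncating the symbol and using min–max, the first assertion extends to all self-adjoint Toeplitz operators covered by [K1, Thm. 1.5].

For the remaining results, put
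$$\Lambda_p=p^{s/(2s-1)}\quad(s<\infty),\qquad \Lambda_p=\sqrt{p\log p}\quad(s=\infty).$$
The phrase **for suitable $a$** means for all sufficiently small $a>0$ if $s<\infty$, and for *every* $a>0$ if $s=\infty$. The threshold for $p$ may depend on $a$. A quantity is **negligible** if it is $O(e^{-a\Lambda_p})$ for suitable $a$. Theorems 2 and 3 do not require non-degenerate wells.

**Theorem 2 (localization).**

(a) *For suitable $a$, every normalized eigensection $T_pu=\lambda u$ satisfies, uniformly in $\lambda$ and $t>0$,*
$$\|u\|_{L^2(\{|h-\lambda|\ge t\})}\le C\exp\big(-\min(cpt^2,a\Lambda_pt)\big).$$

(b) *Fix $E,t>0$. Normalized eigensections of $B_p$ with eigenvalue at most $E$ are uniformly negligible in $L^2(\{h\ge E+t\})$.*

(c) *For suitable $a$, with $d=d(x,y)$,*
$$|P(x,y)|\le Cp^n\exp\big(-\min(cpd^2,a\Lambda_pd)\big).$$

In particular, if $\lambda\le h_1<h_0$, then for suitable $a$
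$$\int_Xe^{2a\Lambda_p\,d(x,\{h\le h_0\})}|u|^2\,dv_X\le C .$$
This is the estimate of [K1, Thm. 1.3] with $\sqrt p$ replaced by $\Lambda_p$.

**Theorem 3 (decoupling of wells).** *Let $0<E<E_1$, and write $\{h<E_1\}$ as a finite disjoint union of open sets $\Omega_j$. Define the one-well operators*
$$T_p^{(j)}=P\Big(f_p+E_1\sum_{i\ne j}1_{\Omega_i}\Big)P .$$
*Let $\lambda_p^m$ and $\tilde\lambda_p^m$ be the ordered eigenvalues of $T_p$ and $\bigoplus_jT_p^{(j)}$. Then $\lambda_p^m-\tilde\lambda_p^m$ is negligible, uniformly over all $m$ with $\lambda_p^m\le E$.*

**Theorem 4 (optimality).** *Take $T_p=PhP$.*

(a) *For each $s<\infty$ there is $h\in G^s$ on the flat two-torus, with two symmetric non-degenerate wells, such that $\tilde\lambda_p^0=\tilde\lambda_p^1$ and, for all large $p$,*
$$\|u_p\|_{L^2(\{h\ge1\})}\ge e^{-C\Lambda_p},\qquad \lambda_p^1-\lambda_p^0\ge e^{-C\Lambda_p}.$$
*Here $u_p$ is the normalized ground state.*

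(b) *For $s=\infty$ and any positive sequence $C_p\to\infty$, there is a smooth $h$ for which the same holds with $C_p$ in place of $C$.*

(c) *For $1<s<\infty$ there are two $G^s$ functions on $\mathbb{CP}^1$, with the same single non-degenerate well and the same Taylor series there, whose lowest eigenvalues differ by at least $\exp(-Cp^{1/(2s-1)})$.*

Thus the rate $\Lambda_p$ in Theorems 2(a) and 3 is optimal. The exponent in (4) is also optimal: by (c) for $s>1$, and by (a) and Theorem 3 for $s=1$. We do not determine the best constants, and we prove optimality only for Toeplitz operators.

The main new tool is an operator-valued weight, the exponential of a *truncated guiding-centre coordinate*. It is used in a conjugation argument of Agmon and Combes–Thomas type. The use of analyticity to obtain Gaussian magnetic decay goes back to Erdős [E] and Nakamura [N]. The one-well comparison and the finite-dimensional reduction follow the pattern of Helffer–Sjöstrand [HS].

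We use standard facts about $G^s$. It is stable under products, differentiation, composition, inversion and flows [Ko], so Moser's argument gives $G^s$ Darboux charts. For $s<\infty$, the $l$-th Lie derivative of a $G^s$ tensor along a $G^s$ vector field is bounded by $C^{l+1}l!^s$. Finally, $X$ has an analytic embedding in Euclidean space.

## 2. The weight

Let $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$ be the $L^2$ products for the Riemannian and Liouville measures. Then $(u,v)=\langle\rho u,v\rangle$ with $0<\rho\in G^s$, and the two norms are equivalent. On the Sobolev space $H^1$ we use $\|u\|_1^2=\|u\|^2+p^{-1}\|\nabla u\|^2$.

Choose finitely many $G^s$ vector fields $Y_k$ such that
$$Y=\sum_k\theta_k(Y)Y_k\quad\text{for every }Y,\qquad\theta_k=g(\cdot,Y_k).$$
For example, take the gradients $Y_k'$ of the coordinates of an analytic embedding, and apply to them the inverse square root of $\sum_kg(\cdot,Y_k')Y_k'$. With $\nabla_k=\nabla_{Y_k}$ we have $|\nabla u|^2=\sum_k|\nabla_ku|^2$.

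Fix a real $\phi\in G^s$. Define the vector field $V$ by $2\pi\omega(Y,V)=Y\phi$, and let $\varphi_t$ be its flow. Pull-back by parallel transport along the flow is a group
$$U_t=e^{itD},\qquad D=-i\nabla_V,$$
which is unitary for $\langle\cdot,\cdot\rangle$. For $K\ge1$ and $\alpha\in\mathbb R$, put
$$\ell=K|\alpha|+\sqrt p,\qquad w(\xi)=\exp\Big(\frac{\alpha\ell}{p}\tanh\frac{\xi}{\ell}\Big),\qquad W=e^{\alpha\phi}w(D).$$
Without the truncation by $\tanh$, this would be the exponential of $\alpha$ times the Kostant–Souriau operator $\phi+D/p$.

Both $w(D)$ and $W$ commute with all bounded flow-invariant functions, in particular with functions of $\phi$. The operator $W$ is self-adjoint for $\langle\cdot,\cdot\rangle$, and replacing $\alpha$ by $-\alpha$ inverts it. Also
$$\|w(D)^{\pm1}\|\le Ce^{(K+1)\alpha^2/p}.\tag{5}$$
Write $A^W=WAW^{-1}$.

**Proposition 5.** *Let $\mathcal A\subset G^s$ be bounded and let $\delta>0$. There is $K$ such that, for suitable $a$ and $|\alpha|\le a\Lambda_p$, the operators $W^{\pm1}$ preserve $H^1$ and*
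$$\|b^W-b\|\le\delta\quad(b\in\mathcal A),\qquad\|\nabla_j^Wv-\nabla_jv\|\le\delta\|\nabla v\|\quad(v\in H^1).$$

*Proof.* **Step 1: commutation with the flow.** We have $U_tb=(b\circ\varphi_t)U_t$. For $Y(t)=(\varphi_t)_*Y$, the curvature identity and the invariance of $\phi$ give
$$\frac d{dt}U_t\nabla_{Y(t)}U_{-t}=U_t\big([\nabla_V,\nabla_{Y(t)}]-\nabla_{[V,Y(t)]}\big)U_{-t}=ip\,Y\phi .$$
Consequently
$$\nabla_jU_t=U_t\nabla_j+\sum_kc_{jk}(t)U_t\nabla_k-ipt(Y_j\phi)U_t,\tag{6}$$
where $c_{jk}(t)=(\varphi_t^*\theta_k)(Y_j)-\varphi_t^*(\theta_k(Y_j))$. Note that $c_{jk}(0)=0$.

Choose $R\ge1$ with $\|d\varphi_t\|\le e^{(R-1)|t|}$. Let $c(t)$ be any of the functions $c_{jk}(t)$ or $b\circ\varphi_t$. Its $t$-derivatives are expressed by pull-backs of iterated Lie derivatives, so
$$\|\partial_t^lc(t)\|_\infty\le C_le^{(R-1)|t|},$$
with $C_l=C^{l+1}l!^s$ if $s<\infty$. The derivatives of $c(t)/\cosh Rt$ satisfy bounds of the same type with the factor $e^{-|t|}$. Fourier inversion and integration by parts give
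$$\frac{c(t)}{\cosh Rt}=\int c_\eta e^{it\eta}\,d\eta,\qquad
\|c_\eta\|_\infty\le\begin{cases}C\exp(-|\eta|^{1/s}/C),&s<\infty,\\ C'_l(1+|\eta|)^{-l}\ \text{ for all }l,&s=\infty.\end{cases}\tag{7}$$

**Step 2: commutation with $w(D)$.** For $F$ bounded and holomorphic on $|\operatorname{Im}\xi|\le R+1$, put
$$I_c(F)=\frac12\sum_\pm\int c_\eta\,F(D+\eta\pm iR)\,d\eta .$$
Suppose first that $F$ has Gaussian decay in this strip. Then $F(\xi)=\int\check F(t)e^{it\xi}dt$ with $\check F(t)=O(e^{-(R+1)|t|})$. By Fubini's theorem, $\int\check F(t)c(t)U_t\,dt=I_c(F)$. Integrating the identities of Step 1 against $\check F$ gives
$$F(D)b=I_{b\circ\varphi}(F),\qquad
\nabla_jF(D)=F(D)\nabla_j+\sum_kI_{c_{jk}}(F)\nabla_k-p(Y_j\phi)F'(D),\tag{8}$$
the second identity holding on $H^1$.

For large $p$, $w$ is bounded and holomorphic in the strip. Apply (8) to $w(\xi)e^{-\xi^2/r}$ and let $r\to\infty$. Strong convergence and the closedness of $\nabla$ show that $w(D)$ preserves $H^1$ and that (8) holds for $F=w$.

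**Step 3: the errors are small.** Since $\int c_\eta\,d\eta=c(0)$, we can write
$$I_c(w)=(c(0)+E_c)w(D),\qquad E_c=\frac12\sum_\pm\int c_\eta\Big(\frac{w(D+\eta\pm iR)}{w(D)}-1\Big)d\eta .$$
The operator $E_c$ commutes with $e^{\alpha\phi}$. On $|\operatorname{Im}\zeta|\le\pi/4$ we have $|\tanh\zeta|\le1$ and $|\tanh'\zeta|\le2$. Hence
$$\|E_c\|\le C\int\|c_\eta\|_\infty\big(e^{\vartheta(\eta)}-1\big)d\eta,\qquad\vartheta(\eta)=\frac{2|\alpha|}p\min(\ell,|\eta|+R).\tag{9}$$

Fix $K$. If $s<\infty$ and $Ka\le1$, then $\ell\le2\Lambda_p$. Using $\min(\ell,y)\le\ell^{1-1/s}y^{1/s}$ and $\Lambda_p^{2-1/s}=p$, we obtain
$$\vartheta(\eta)\le4a(|\eta|+R)^{1/s}.$$
By (7), the integral in (9) tends to zero as $a\to0$, uniformly in $p$.

If $s=\infty$, fix any $a$. Then $\vartheta\to0$ uniformly on $|\eta|\le p^{1/4}$, while $\vartheta\le2a(Ka+1)\log p$ everywhere. By (7), the integral tends to zero as $p\to\infty$.

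In both cases all the $E_c$ can be made as small as we wish.

**Step 4: conclusion.** The first identity in (8) gives $b^W=b+E_{b\circ\varphi}$. For the second, use $\nabla_je^{\alpha\phi}=e^{\alpha\phi}(\nabla_j+\alpha Y_j\phi)$ and the cancellation
$$\alpha w(\xi)-pw'(\xi)=\alpha\tanh^2(\xi/\ell)\,w(\xi).$$
We obtain
$$\nabla_j=\nabla_j^W+\sum_kE_{c_{jk}}\nabla_k^W+\alpha(Y_j\phi)\tanh^2(D/\ell).$$
Since $\tanh^2y\le|y|$, the last term applied to $v$ has norm at most $C|\alpha|\ell^{-1}\|Dv\|\le CK^{-1}\|\nabla v\|$. First choose $K$ large. Then make the $E_c$ small by Step 3, and solve this system for $(\nabla_j^Wv)_j$. ∎

We always take $\mathcal A$ large enough to contain the functions being conjugated. In the next lemma, $C$ is independent of $\delta$.

**Lemma 6.** *Let $\delta$ be small and $W$ as in Proposition 5. Let $Q_z$ be the sesquilinear form of $H-z$ or of $B_p-z$, with $z$ in a bounded set. Then*
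$$|Q_z(W^{-1}u,Wv)-Q_z(u,v)|\le C\delta\|u\|_1\|v\|_1.\tag{10}$$
*Moreover,*
$$\|P^W-P\|\le C\delta,\qquad\|(H^kP)^W\|\le C_k,\qquad\|[h,P]^W\|\le Cp^{-1/2}.\tag{11}$$

*Proof.* With $b=-\tau$ or $b=h-\tau$,
$$Q_z(W^{-1}u,Wv)=p^{-1}\sum_j\langle\rho^W\nabla_j^Wu,\nabla_j^{W^{-1}}v\rangle+\langle(\rho b-z\rho)^Wu,v\rangle .$$
Proposition 5, applied to $\pm\alpha$, gives (10).

Now take the form of $H-z$ with $|z|=\sigma_0$, and put $R_z=(H-z)^{-1}$. By (1) and the spectral theorem,
$$\|u\|_1\le C\sup_{\|v\|_1=1}|Q_z(u,v)|\qquad(u\in H^1).$$
For $u=R_z^Wf$ we have $Q_z(W^{-1}u,Wv)=\langle\rho^Wf,v\rangle$, whereas $Q_z(R_zf,v)=\langle\rho f,v\rangle$. Therefore $\|u-R_zf\|_1\le C\delta(\|u\|_1+\|f\|)$. For small $\delta$ this gives
$$\|R_z^W-R_z\|_{L^2\to H^1}\le C\delta .$$
The first two bounds in (11) follow from $H^kP=-\frac1{2\pi i}\oint z^kR_z\,dz$.

For the third, use $[h,R_z]=R_z[H,h]R_z$ and
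$$[H,h]=p^{-1}\Big(\Delta h-2\sum_j(Y_jh)\nabla_j\Big).$$
By Proposition 5, $\|[H,h]^W\|_{H^1\to L^2}\le Cp^{-1/2}$. ∎

## 3. Localization and decoupling

**Proof of Theorem 2(a).** Take $\phi=h$ and fix a small $\delta$. The eigenvalue equation gives
$$(h-\lambda)u=[h,P]u-p^{-1}Pr_pu .$$
By (11), the section $v=e^{-\alpha\lambda}Wu$ satisfies $\|(h-\lambda)v\|\le C_1p^{-1/2}\|v\|$. Let $\chi$ be the indicator of $\{|h-\lambda|\le2C_1p^{-1/2}\}$. Then $\|(1-\chi)v\|\le\|v\|/2$, so
$$\|v\|\le2\|\chi v\|\le2e^{2C_1|\alpha|/\sqrt p}\|w(D)\|.$$
Since $e^{\alpha(h-\lambda)}u=w(D)^{-1}v$, (5) yields
$$\|e^{\alpha(h-\lambda)}u\|\le Ce^{C_2\alpha^2/p}\qquad(|\alpha|\le a\Lambda_p).$$
Take $\alpha=\pm\min(pt/(2C_2),a\Lambda_p)$. The norm of $u$ on $\{\pm(h-\lambda)\ge t\}$ is then at most $Ce^{-|\alpha|t/2}$. Renaming $a$ proves the claim. ∎

**Proof of Theorem 2(c).** One of the finitely many coordinates $\phi$ of the analytic embedding satisfies $|\phi(x)-\phi(y)|\ge cd$. Let $O_x$ be the ball of radius $p^{-1/2}$ about $x$. By (5) and (11),
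$$\|e^{\alpha\phi}H^kPe^{-\alpha\phi}\|\le C_ke^{C\alpha^2/p}.$$
With the appropriate sign of $\alpha$, this gives
$$\|1_{O_x}H^kP1_{O_y}\|\le C_ke^{C\alpha^2/p-c|\alpha|d}.$$
In radial gauge, after rescaling $O_x$ to unit size, $H$ is uniformly elliptic with uniformly smooth coefficients. Hence
$$|u(x)|\le Cp^{n/2}\sum_{k=0}^n\|H^ku\|_{L^2(O_x)}.$$
Applying this in each variable gives $|P(x,y)|\le Cp^ne^{C\alpha^2/p-c|\alpha|d}$. Optimize $\alpha$ as above. ∎

The next lemma contains Theorem 2(b).

**Lemma 7.** *Fix $E,t>0$ and a bounded function $b\ge0$ invariant under the Hamiltonian flow of $h$. Normalized eigensections of $B_p$, or of $P(f_p+b)P$ on $\mathcal H_p$, with eigenvalue $\lambda\le E$ are uniformly negligible on $\{h\ge E+t\}$.*

*Proof.* Take $\phi=h$, $\alpha=a\Lambda_p$ and $v=Wu$. We claim that
$$((h-E)v,v)\le C(\delta+p^{-1})\|v\|^2.\tag{12}$$

For $B_p$ we have $Q_\lambda(W^{-1}v,Wv)=0$, so (10) gives $|Q_\lambda(v,v)|\le C\delta\|v\|_1^2$. Since $\|v\|_1^2\le Q_\lambda(v,v)+C\|v\|^2$, we get $\|v\|_1\le C\|v\|$. Now (12) follows from $H\ge-C/p$.

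For the Toeplitz operator, put $F=f_p+b-\lambda$. Then $P^WF^Wv=0$ and $P^Wv=v$. Since $b^W=b$, Proposition 5 and (11) give $\|PFv\|+\|v-Pv\|\le C\delta\|v\|$. Thus $|(Fv,v)|\le C\delta\|v\|^2$, which implies (12).

Choose $\delta$ so that the right side of (12) is at most $\frac t4\|v\|^2$. Let $\chi$ be the indicator of $\{h<E+t/2\}$. Since $h-E\ge\frac t2-(E+\frac t2)\chi$, we get $\|v\|\le C\|\chi v\|$. By (5),
$$\|u\|_{L^2(\{h\ge E+t\})}\le e^{-\alpha(E+t)}\|w(D)^{-1}\|\,\|v\|\le Ce^{-\alpha t/2+C\alpha^2/p}.$$
For suitable $a$ and large $p$, we have $C\alpha/p\le t/4$. ∎

**Proof of Theorem 3.** Write $\equiv$ for equality up to a negligible error. Choose $E<E'<E''<E_1$, and put $K_i=\Omega_i\cap\{h\le E''\}$. Each $K_i$ is compact, and each $\Omega_i$ is invariant under the Hamiltonian flow of $h$.

Let $u$ be a unit vector in the spectral subspace of $T_p$, or of some $T_p^{(j)}$, for $(-\infty,E']$. Put $u_i=1_{K_i}u$. Lemma 7 and the polynomial bound on $\dim\mathcal H_p$ give $u\equiv\sum_iu_i$. Theorem 2(c) then gives
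$$Pu_i\equiv1_{\Omega_i}Pu_i\equiv1_{\Omega_i}Pu\equiv u_i .$$
So, on the spectral subspace of $T_p$, the map $u\mapsto(Pu_j)_j$ preserves norm and energy up to negligible errors. By min–max, $\tilde\lambda_p^m\le\lambda_p^m+\text{negligible}$. In particular $\tilde\lambda_p^m\le E'$.

Conversely, let $T_p^{(j)}u=\lambda u$ with $\|u\|=1$ and $\lambda\le E'$. For $i\ne j$, pairing the equation with $Pu_i$ gives
$$0\equiv((f_p+E_1-\lambda)u_i,u_i)\ge c\|u_i\|^2 .$$
Thus $u\equiv1_{K_j}u$, and the same holds on the whole spectral subspace of $T_p^{(j)}$ below $E'$. The map $(u^{(j)})_j\mapsto\sum_ju^{(j)}$ on these subspaces therefore preserves norm and energy up to negligible errors. Min–max gives the reverse inequality. ∎

## 4. Proof of Theorem 1

Put $\varepsilon=p^{-1/2}$ and $\gamma=s-\frac12$. We give the proof for $s<\infty$. For $s=\infty$, omit all growth bounds on coefficients and keep the truncation order $N$ fixed. The same argument then gives remainders $O(\varepsilon^N)$.

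### 4.1. The local model

At a well $x_0$, take $G^s$ coordinates $x$ in which $\omega$ is constant and $g(0)$ is Euclidean. Use the radial gauge, and write $dv_X=\kappa\,dx$. With a fixed smooth cutoff $0\le\chi\le1$, supported in a small ball and equal to $1$ near $0$, put
$$S\psi(x)=\varepsilon^{-n}\chi(x)\kappa(x)^{-1/2}\psi(x/\varepsilon).$$
Then $\|S\|\le1$ and $\|S\psi\|\to\|\psi\|$.

In the variable $Z=x/\varepsilon$, the operator $\varepsilon\nabla_{\partial/\partial x_j}$ is exactly $\nabla_j^0=\partial_{Z_j}-i\pi\omega(Z,e_j)$. Thus $\kappa^{1/2}H\kappa^{-1/2}$ becomes
$$-\sum_{j,k}g^{jk}(\varepsilon Z)\nabla_j^0\nabla_k^0+\varepsilon\sum_jb_j(\varepsilon Z)\nabla_j^0+\varepsilon^2b_0(\varepsilon Z)-\tau(\varepsilon Z),\tag{13}$$
with $G^s$ coefficients. Let $\hat H$, $\hat f$, $\hat h$ be the formal Taylor series in $\varepsilon$ of (13), $f_p(\varepsilon Z)$ and $h(\varepsilon Z)$. Their coefficients are symmetric operators. The constant term of $\hat H$ is $\mathcal L=\mathcal L_{x_0}$.

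Write $Z=Z'+Z''$, where the $Z'_j$ are real linear combinations of the $i\nabla_k^0$, and the $Z_j''$ commute with all $\nabla^0_k$. Both families have non-degenerate scalar commutator matrices, and
$$\Pi_0q(Z)\Pi_0=(q(Z'')+\text{const})\Pi_0 .$$
By Williamson's theorem, $\mathcal L$ and $q(Z'')$ are each, up to a constant, a sum of $n$ harmonic oscillators with positive frequencies.

Take the joint Hermite basis of these $2n$ oscillators. Let $\mathcal N$ be the total number operator, $\mathcal V_N=\ker(\mathcal N-N)$, and $\mathcal V$ the algebraic sum of the $\mathcal V_N$. Each $Z_j$ and $\nabla_j^0$ changes the degree $N$ by $\pm1$, and has norm $O(\sqrt{N+1})$ on vectors of degree at most $N$.

### 4.2. Formal series

Let $\mathcal G^d$ consist of the series $\hat A=\sum_k\varepsilon^kA_k$ of operators on $\mathcal V$ with the following property. For some $C$, each $A_k$ changes degree by at most $C(k+1)$, and
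$$\|A_k|_{\mathcal V_N}\|\le C^{k+1}k!^{\,s-1}(N+k+1)^{k/2}(N+1)^d .$$
These classes obey three rules, uniformly in parameters.

1. $\mathcal G^d\mathcal G^{d'}\subset\mathcal G^{d+d'}$.
2. If $\hat A\in\mathcal G^0$ and $A_0=0$, then $(1+\hat A)^{-1}\in\mathcal G^0$.
3. If $\hat A\in\mathcal G^0$ and $A_0=A_1=0$, then $\varepsilon^{-2}\hat A\in\mathcal G^1$.

For rule 2, the $k$-th coefficient is a signed sum of at most $2^k$ products $A_{k_r}\cdots A_{k_1}$, with $k_i\ge1$ and $\sum k_i=k$. Starting from $\mathcal V_N$, all intermediate degrees are at most $N+2Ck$. There are at most $\prod_i(4Ck_i+1)\le e^{4Ck}$ sequences of such degrees. The bound follows from $\prod_ik_i!\le k!$. Rule 1 follows in the same way, since a shift of degree by $j$ changes $N+1$ by a factor between $(1+|j|)^{-1}$ and $1+|j|$. Rule 3 follows from $N+k+3\le(N+1)(k+3)$.

Call $\hat\psi=\sum_k\varepsilon^k\psi_k$ a *Gevrey vector* if $\psi_k$ has degree at most $C(k+1)$ and $\|\psi_k\|\le C^{k+1}k!^\gamma$. Every $\mathcal G^d$ preserves Gevrey vectors, because $(j+k+1)^jk!\le C^{j+k}(j+k)!$.

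Let $\mathcal R$ be the ring of scalar series whose coefficients are bounded by $C^{k+1}k!^\gamma$. Inner products of Gevrey vectors lie in $\mathcal R$. Matrices over $\mathcal R$ without constant term can be divided by $\varepsilon$, or substituted into convergent power series, without leaving $\mathcal R$. The latter again follows from $\prod_ik_i!\le k!$.

The Taylor coefficients of order $k$ of a $G^s$ function are $O(C^kk!^{s-1})$. Hence $\hat f,\hat h\in\mathcal G^0$ and $\hat H\in\mathcal G^1$. For $|z|=\sigma_0$, the operators $\nabla_j^0(\mathcal L-z)^{-1}$ and $\nabla_j^0\nabla_k^0(\mathcal L-z)^{-1}$ are bounded. So (13) gives $(\hat H-\mathcal L)(\mathcal L-z)^{-1}\in\mathcal G^0$. By rule 2,
$$(\hat H-z)^{-1},\ (\hat H+\hat h-z)^{-1}\in\mathcal G^0\qquad(|z|=\sigma_0).$$
On each $\mathcal V_N$, the coefficients of these formal resolvents are rational in $z$. The usual Riesz projection calculus therefore applies coefficient by coefficient.

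Write $\hat\psi^{<N}=\sum_{k<N}\varepsilon^k\psi_k$. Let $\mathcal O_N$ denote a quantity of norm at most $C^{N+1}N!^\gamma\varepsilon^N$, with $C$ independent of $N$ and $p$.

**Lemma 8.** *Let $A$ be $f_p$, $H$, $B_p$, $P$ or $HP$, and let $\hat A$ be the corresponding formal series. For the last two, $\hat A$ is defined by contour integration of $(\hat H-z)^{-1}$. For every Gevrey vector $\hat\psi$ and $N\ge1$,*
$$AS\hat\psi^{<N}=S(\hat A\hat\psi)^{<N}+\mathcal O_N .$$

*Proof.* For the first three operators, expand $A$ modulo $\varepsilon^j$, with $j=N-k$, when it acts on $\psi_k$. On the support of the cutoff, the Taylor remainders of the coefficients are bounded by
$$C^{j+1}j!^{\,s-1}\varepsilon^j(1+|Z|)^j .$$
Terms containing derivatives of $\chi$ satisfy the same bound, since they are supported in $\varepsilon|Z|\ge c$. The degree of $\psi_k$ is $O(N)$, so its contribution to the error is at most
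$$C^{N+1}\varepsilon^Nj!^{\,s-1}N^{j/2}k!^{\,s-1/2}=\mathcal O_N .$$
Now sum over $k<N$.

Apply this result to $H-z$ and the Gevrey vector $(\hat H-z)^{-1}\hat\psi$, and multiply by the uniformly bounded operator $R_z$. This proves the assertion for $R_z$, uniformly on $|z|=\sigma_0$. Contour integration finishes the proof. ∎

### 4.3. Formal eigenvectors

In case (T), let $\hat\Pi$ be the Riesz projection of $\hat H$ for the circle $|z|=\sigma_0$, and put $\hat K=\hat\Pi\hat f\hat\Pi$. In case (B), let $\hat\Pi$ be the Riesz projection of $\hat H+\hat h$, and put
$$\hat K=(\hat H+\hat h)\hat\Pi=-\frac1{2\pi i}\oint z(\hat H+\hat h-z)^{-1}dz .$$
In both cases $\hat\Pi,\hat K\in\mathcal G^0$, and
$$\hat K=\varepsilon^2\,\Pi_0(q+\beta)\Pi_0+O(\varepsilon^3).\tag{14}$$

In case (T) this is immediate. In case (B), (2) and Lemma 8 show that the formal series of $HP$ is $\varepsilon^2J_{1,2}(x_0)\Pi_0+O(\varepsilon^3)$. Adding $\hat h=\varepsilon^2q+O(\varepsilon^3)$ changes the coefficient of $\varepsilon^2$ by
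$$\operatorname{Res}_{z=0}\,z(\mathcal L-z)^{-1}q(\mathcal L-z)^{-1}=\Pi_0q\Pi_0 .$$

Fix $\mu=\mu_m$ and define
$$\hat M=\varepsilon^{-2}\hat K+(1-\hat\Pi)(\mathcal N+\mu+1)(1-\hat\Pi).$$
By rules 1 and 3, $\hat M\in\mathcal G^1$. It is symmetric and commutes with $\hat\Pi$. Its constant term $M_0$ is diagonal in the Hermite basis and satisfies $M_0\ge c\mathcal N-C$. Also $\ker(M_0-\mu)=\ker(\mathcal T_{x_0}-\mu)$. Let $e_1,\dots,e_r$ be an orthonormal basis of this space.

On a small circle about $\mu$ we have $(M_0-z)^{-1}\in\mathcal G^{-1}$. Rules 1 and 2 therefore give a Riesz projection $\hat Q\in\mathcal G^0$ of $\hat M$ for this circle. The idempotent $\hat Q(1-\hat\Pi)$ has zero constant term, so it vanishes.

The vectors $\hat Qe_i$ form a basis of the range of $\hat Q$ over $\mathbb C[[\varepsilon]]$, as one sees by successively subtracting leading terms. Their Gram matrix $G=1+O(\varepsilon)$ has entries in $\mathcal R$. Multiplying by $G^{-1/2}$ gives a formally orthonormal basis of Gevrey vectors. In this basis $\hat M$ is a Hermitian matrix over $\mathcal R$.

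Such a matrix is unitarily diagonalizable over $\mathcal R$, by Rellich's induction on the size. If it is scalar, there is nothing to prove. Otherwise subtract its mean trace and divide by the leading power of $\varepsilon$. The new constant term is nonzero and traceless, so it has at least two distinct eigenvalues. The corresponding formal Riesz projections have entries in $\mathcal R$. Orthonormalizing their ranges as above splits the matrix into smaller blocks.

We obtain Gevrey vectors $\hat\psi_i$ with orthonormal constant terms, and real series $\hat\nu_i=\mu+O(\varepsilon)$ in $\mathcal R$, such that
$$\hat\Pi\hat\psi_i=\hat\psi_i,\qquad\hat K\hat\psi_i=\varepsilon^2\hat\nu_i\hat\psi_i.\tag{15}$$

### 4.4. Comparison with the true eigenvalues

Carry out this construction at every well. From now on $r$ is the total multiplicity of $\mu$. Order $\hat\nu_1,\dots,\hat\nu_r$ lexicographically.

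Let $1\le N\le cp^{1/(2s-1)}$ with $c$ small. Then $\varepsilon N^\gamma\le c^\gamma$, so each of the bounds $C^{k+1}k!^\gamma\varepsilon^k$ in use decreases geometrically for $k\le2N+2$. In particular, uniformly in $N$, we have $\mathcal O_N=O(\varepsilon)$, and the numbers $\hat\nu_i^{<N}$ are in non-decreasing order for large $p$.

Put $u_i=PS\hat\psi_i^{<N+2}$ in case (T), and $u_i=S\hat\psi_i^{<N+2}$ in case (B). Lemma 8, (15) and $\varepsilon^{-2}\mathcal O_{N+2}=\mathcal O_N$ give
$$pA_pu_i=S(\hat\nu_i\hat\psi_i)^{<N}+\mathcal O_N=\hat\nu_i^{<N}u_i+\mathcal O_N .$$
Let $J$ map the standard basis of $\mathbb C^r$ to the $u_i$, and let $\Theta=\operatorname{diag}(\hat\nu_i^{<N})$. The charts at different wells are disjoint. Hence, uniformly in $N$,
$$J^*J=1+o(1),\qquad\Theta=\mu+O(\varepsilon),\qquad\eta:=\|pA_pJ-J\Theta\|=\mathcal O_N .$$

By (3), exactly $r$ eigenvalues of $pA_p$ tend to $\mu$, and the others stay a fixed distance away. Let $Q$ be the spectral projection for these $r$ eigenvalues. Then $(1-Q)J=O(\varepsilon)$. In the polar decomposition $QJ=U\Sigma$, therefore, $U$ is unitary onto the range of $Q$ and $\Sigma\ge\frac12$.

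Put $A'=U^*pA_pU$ and $Y=A'-\Theta$. We have $\|A'\Sigma-\Sigma\Theta\|\le\eta$. Adding the adjoint gives $\|Y\Sigma+\Sigma Y\|\le2\eta$. Testing on an eigenvector of $Y$ with eigenvalue of largest modulus yields $\|Y\|\le2\eta$.

By min–max, for the index $i$ corresponding to $m$,
$$|p\lambda_p^m-\hat\nu_i^{<N}|\le C^{N+1}N!^{\,s-1/2}p^{-N/2}.$$
This is the complete expansion. For $N=N_p$ the right side is at most $C(Cc^\gamma)^{N_p}$, which gives (4) when $c$ is small. ∎

## 5. Proof of Theorem 4

**Parts (a) and (b).** Let $X=\mathbb R^2/\mathbb Z^2$ with the flat metric and $\omega=dx\wedge dy$. Sections of $L^p$ are functions satisfying
$$u(x,y+1)=u(x,y),\qquad u(x+1,y)=e^{2\pi ipy}u(x,y),$$
and $\nabla=d-2\pi ipx\,dy$. The space $\mathcal H_p$ has the orthonormal basis
$$e_k=(2p)^{1/4}\sum_{l\equiv k\ (\mathrm{mod}\ p)}e^{2\pi ily}e^{-\pi p(x-l/p)^2},\qquad k\in\mathbb Z/p .$$
Gaussian integration gives
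$$PF(x)e_k=\Big(\sqrt{2p}\int_{\mathbb R}F(x)e^{-2\pi p(x-k/p)^2}dx\Big)e_k,\qquad Pe^{2\pi ijy}e_k=e^{-\pi j^2/(2p)}e_{k+j}.\tag{16}$$

Let $1\ge w_1\ge w_2\ge\dots>0$ be rapidly decreasing, and put
$$h=1+\cos4\pi x+2\sum_{j\ge1}w_j(1-\cos2\pi jy).$$
Its zeros $(\pm\frac14,0)$ are non-degenerate. Split $\{h<1\}$ according to the sign of $x\in(-\frac12,\frac12)$. The symmetry $u(x,y)\mapsto u(-x,-y)$ exchanges the two one-well operators, so $\tilde\lambda_p^0=\tilde\lambda_p^1$.

By (16),
$$T_pe_k=d_ke_k-\sum_{j\ge1}t_j(e_{k+j}+e_{k-j}),\qquad t_j=w_je^{-\pi j^2/(2p)},$$
with $d_k\le C_0:=2+2\sum_jw_j$. By the Perron–Frobenius theorem, the ground state is $u_p=\sum_kc_ke_k$ with all $c_k>0$. Since $\lambda_p^0\ge0$, the eigenvalue equation implies
$$C_0c_{k+j}\ge t_jc_k .$$
The largest $c_k$ is at least $p^{-1/2}$. Put $J=\lfloor\Lambda_p\rfloor\le p$. Any residue can be reached from any other in at most $2p/J$ steps of length at most $J$. Hence $c_*=\min_kc_k$ satisfies
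$$-\log c_*\le\tfrac12\log p+\frac{2p}J\log\frac{C_0}{w_J}+\pi J.\tag{17}$$

On the strip $|x|\le\frac18$ we have $h\ge1$. By (16), the squared norm of $u_p$ on this strip is at least $c_*^2/2$ for large $p$.

Next write a real normalized second eigenvector as $\sum_kc_k\zeta_ke_k$. Then $\sum_kc_k^2\zeta_k=0$ and $\sum_kc_k^2\zeta_k^2=1$, so $\max\zeta-\min\zeta\ge1$. The ground-state equation and the Cauchy–Schwarz inequality give
$$\lambda_p^1-\lambda_p^0=\sum_{j\ge1}\sum_kt_jc_kc_{k+j}(\zeta_k-\zeta_{k+j})^2\ge\frac{t_1c_*^2}{p}.$$
It remains to estimate (17).

For (a), take $w_j=e^{-j^{1/s}}$. Then $h\in G^s$. Since $pJ^{1/s-1}=O(\Lambda_p)$, the right side of (17) is $O(\Lambda_p)$.

For (b), take $w_j=j^{-\beta_j}$ with $\beta_j=2+\min_{p\ge j}\sqrt{C_p}$. The sequence $\beta_j$ is non-decreasing and unbounded, so $h$ is smooth. Also $\log(1/w_J)\le(2+\sqrt{C_p})\log p$. The right side of (17) is thus $O(\sqrt{C_p}\,\Lambda_p)=o(C_p\Lambda_p)$.

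**Part (c).** Take $\mathbb{CP}^1$ with the Fubini–Study structure and $L=\mathcal O(1)$, and put $I=|z|^2/(1+|z|^2)$. The monomials $z^k$, $0\le k\le p$, diagonalize $PF(I)P$. The eigenvalue for $z^k$ is the mean of $F$ for the probability density proportional to $I^k(1-I)^{p-k}$ on $[0,1]$. For increasing $F$, the lowest eigenvalue is therefore
$$(p+1)\int_0^1F(I)(1-I)^p\,dI .$$

Compare $h=I$ with $h=I+\psi(I)$, where $\psi(I)=\exp(-I^{-1/(2s-2)})$. At distance $r$ from the well, Cauchy estimates on a complex ball of radius $cr$ bound the derivatives of order $k$ of $\psi(I)$ by
$$k!\,(C/r)^k\exp(-cr^{-1/(s-1)})\le C_1^{k+1}k!^s .$$
So $\psi(I)$ belongs to $G^s$ and is flat at the well. With $I_0=p^{-(2s-2)/(2s-1)}$, the two lowest eigenvalues differ by at least
$$\psi(I_0)(1-I_0)^{p+1}\ge\exp(-Cp^{1/(2s-1)}).\qquad\blacksquare$$
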